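\documentclass{amsart}
\usepackage{amssymb, stmaryrd, eucal}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}[thm]{Result}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\sa}[1]{\mathsf{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\tho}{\textnormal{\th}}
\newcommand{\anchor}{\mathop{\ooalign{\hss$\mid$\hss\cr\raisebox{-0.9ex}{$\smile$}}}\nolimits}
\newcommand{\ind}[1][]{\anchor^{#1}}
\newcommand{\thind}{\anchor^{\tho}}
\newcommand{\pwind}{\anchor^{\tho\omega}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
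\DeclareMathOperator{\icl}{icl}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Independence in Randomizations of Arbitrary Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, Goldbring, and Keisler stated that the randomization $T^R$ of a first order theory $T$ has a strict independence relation whenever $T$ has the exchange property and $\acl=\dcl$. Their relation can fail base monotonicity. We replace their theorem by three theorems, each with its exact range. All the other axioms can be satisfied for every $T$. All the axioms can be satisfied with strictness in the pointwise sense if and only if $T$ is real rosy. All the axioms can be satisfied with full existence in place of local character if and only if $T$ is measurably amenable. The last two conditions hold for o-minimal theories. We also prove that forking is the only possible strict independence relation on a randomization, and we characterize thorn independence in $T^R$. It is never symmetric and never has finite character.
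\end{abstract}

\maketitle

\section{Introduction}

The randomization $T^R$ of a complete first order theory $T$ was introduced by Keisler [Ke] and recast in continuous logic by Ben Yaacov and Keisler [BK]. Its models consist of random elements of a model of $T$, together with the events $\ev{\varphi(\bar a)}$ on which first order formulas hold. Stability passes from $T$ to $T^R$ by [BK], but simplicity does not [Be]. So one would like to know how much of a theory of independence is left in $T^R$ when $T$ is unstable.

The main theorem of Andrews, Goldbring, and Keisler [AGK2, Theorem 8.1.1] addresses this problem for theories with the exchange property and $\acl=\dcl$. It concerns the relation $\ind[\tho\wedge]$, which combines thorn independence at almost every point with conditional independence of definable events. It asserts that $\ind[\tho\wedge]$ is a strict independence relation in the sense of Adler [Ad2], has small local character, and is countably based.

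That statement needs correction. Let $T$ be the theory of $(\mathbb Q,<)$ and let $\sa Z$ be an event of probability $1/2$. Let $c$ be constantly $0$, and let $(a,b)$ be $(-1,-2)$ on $\sa Z$ and $(1,2)$ elsewhere. No nontrivial event is definable from $a$, and $a$ is everywhere different from $b$ and $c$, so $a\ind[\tho\wedge]_\emptyset bc$. But $\sa Z=\ev{a<c}=\ev{b<c}$ is not definable from $c$, so $a\ind[\tho\wedge]_c bc$ fails. Thus base monotonicity fails; the slip is in [AGK2, Lemma 6.1.3]. No other relation can take the place of $\ind[\tho\wedge]$ here, by Proposition \ref{p-stable} below.

The conflict is between three axioms: base monotonicity, anti-reflexivity, and local character. Our main theorem determines, for arbitrary $T$, what happens when each of them is relaxed.
\begin{enumerate}
\item For \emph{every} $T$, there is a symmetric, countably based relation for $T^R$ with small local character that satisfies all the axioms for a strict independence relation except perhaps base monotonicity.
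\item $T^R$ has a pointwise anti-reflexive independence relation if and only if $T$ is real rosy. The weakest one is pointwise thorn independence.
\item $T^R$ has a strict relation that satisfies all the axioms, with local character weakened to full existence, if and only if $T$ is measurably amenable (Definition \ref{d-amenable}). The weakest one is given by invariant types. For NIP theories, the condition says that no type over a finite set forks over that set.
\item Any independence relation for $T^R$ either treats all pointwise algebraic elements as algebraic, or is forking independence, with $T$ stable.
\end{enumerate}

We also study thorn independence in $T^R$ itself. Regarding types as measures, we show that it amounts to having extensions whose conjugates are nowhere mutually singular. It follows that thorn independence in $T^R$ never has finite character and never equals $\ind[\tho\wedge]$, which answers both parts of [AGK2, Question 8.2.1]. It is never symmetric either. The hardest step in the paper shows that existence for this very weak relation already forces every type to have an invariant extension.

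Statement (2) extends [AGK2, Theorem 7.5.5], which gives one direction for theories with the exchange property. Statement (1) should be compared with the theorem of Conant and Hanson [CH] that algebraic independence has full existence in every continuous theory; that relation is only guaranteed to have countable character. The condition in (3) is a measurable form of the first order amenability of Hrushovski, Krupi\'nski, and Pillay [HKP]. Passing from invariant measures for $T$ to invariant types for $T^R$ is a known idea; see [CO] for groups and [Ga] for NIP theories. Lemma \ref{l-orth} is in the spirit of Hanson's work on ultraimaginaries [Ha] and the work of Chevalier and Hrushovski on Hilbert spaces [ChH]. The use of Morley sequences in Lemma \ref{l-invariant} adapts the usual way of recovering a canonical base, as in [Ad1].

The paper is organized as follows. Section 2 fixes terminology and collects the results we quote. Section 3 proves an orthogonality lemma and deduces (1). Section 4 contains the dichotomy behind (4), and Section 5 proves (2). Section 6 is about thorn independence in $T^R$ and proves (3). Section 7 assembles the main theorem.

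\section{Preliminaries}

We use continuous model theory as presented in [BBHU]. Throughout, $T$ is a complete first order theory in a countable signature whose models have at least two elements. As in [AGK2], $\cu M$ and $\cu N=(\cu K,\cu E)$ are saturated models of $T$ and $T^R$ of a fixed inaccessible cardinality ($\cu M$ may be finite), and \emph{small} means of smaller cardinality. Here $\cu K$ is the sort of random elements and $\cu E$ is the algebra of events, with probability $\mu$. A \emph{relation for $T^R$} is a ternary relation on the small subsets of $\cu K$.

The letters $A,\dots,E$ denote small sets, which are enumerated when we speak of their types. Tuples are finite. We write $AB$ for $A\cup B$ and $[C,B]$ for $\{D\mid C\subseteq D\subseteq B\}$. A formula $\psi(u,\bar v)$ is \emph{algebraical} if $T\models\forall\bar v\,\exists^{\le n}u\,\psi$ for some $n$, and \emph{functional} if this holds with $n=1$.

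\subsection{Abstract Independence Relations}

An \emph{independence relation} is a ternary relation with the following properties [Ad2].
\begin{itemize}
\item[(i)] (Invariance) It is preserved by automorphisms.
\item[(ii)] (Monotonicity) $A\ind_C B$ implies $A'\ind_C B'$ for $A'\subseteq A$, $B'\subseteq B$.
\item[(iii)] (Base monotonicity) $A\ind_D B$ implies $A\ind_C B$ for $C\in[D,B]$.
\item[(iv)] (Transitivity) $B\ind_C A$ and $C\ind_D A$ imply $B\ind_D A$ for $C\in[D,B]$.
\item[(v)] (Normality) If $A\ind_C B$ then $AC\ind_C B$.
\item[(vi)] (Extension) If $A\ind_C B$ and $E\supseteq B$, then $A'\ind_C E$ for some $A'\equiv_{BC}A$.
\item[(vii)] (Finite character) $A\ind_C B$ holds if it holds for all finite subsets of $A$.
\item[(viii)] (Local character) For each $A$ there is a small cardinal $\kappa(A)$ such that each $B$ has a subset $C$ with $|C|<\kappa(A)$ and $A\ind_C B$.
\end{itemize}
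A relation is \emph{strict}, or \emph{anti-reflexive}, if $a\ind_C a$ implies $a\in\acl(C)$. It has \emph{full existence} if for all $A,B,C$ there is $A'\equiv_C A$ with $A'\ind_C B$. It has \emph{small local character} if, whenever $C_0\subseteq B$ and $|C_0|\le|A|+\aleph_0$, there is $C\in[C_0,B]$ with $|C|\le|A|+\aleph_0$ and $A\ind_C B$. It is \emph{countably based} if $A\ind_C B$ is equivalent to the following: for all countable $A'\subseteq A$, $B'\subseteq B$, $C'\subseteq C$ there is a countable $D\in[C',C]$ with $A'\ind_D B'$. If $\ind[I]\Rightarrow\ind[J]$, we call $\ind[J]$ the \emph{weaker} relation.

\begin{df}
A \emph{semi-independence relation} is a ternary relation that satisfies (i)--(vii) and full existence.
\end{df}

We write $A\ind[a]_C B$ if $\acl(AC)\cap\acl(BC)=\acl(C)$, and $A\ind[M]_C B$ if $A\ind[a]_D B$ for all $D\in[C,\acl(BC)]$. \emph{Thorn independence} $A\thind_C B$ means that for each $E\supseteq BC$ there is $A'\equiv_{BC}A$ with $A'\ind[M]_C E$. A theory is \emph{real rosy} if $\thind$ has local character.

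\begin{result}[{[Ad1], [Ad2]}] \label{f-adler} \leavevmode
\begin{enumerate}
\item Every independence relation has symmetry and full existence.
\item Extension follows from invariance, monotonicity, transitivity, normality, symmetry, and full existence.
\item In $\cu M$, the relation $\ind[a]$ has full existence. If $T$ is real rosy, then $\thind$ is a strict independence relation in $\cu M$.
\end{enumerate}
\end{result}

The proofs of (1) and (2) need only homogeneity and the extraction of indiscernibles, so these parts hold in $\cu N$ too.

We denote dividing independence by $\ind[d]$. The type $\tp(A/E)$ \emph{does not split over} $C$ if $\bar d\equiv_C\bar d'$ implies $\bar d\equiv_{AC}\bar d'$ for tuples in $E$. We write $A\ind[i]_C B$ if $\tp(A/BC)$ has an extension to each $E\supseteq BC$ that does not split over $C$. By compactness, this means that it extends to a global type invariant over $C$. It is standard that $\ind[i]$ is strict, satisfies (i)--(vii), and implies $\ind[d]$.

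\subsection{Randomizations}

As in [AGK2, Section 5.2], we represent the elements of $\cu K$ by functions from a probability space $\Omega$ into $\cu M$. The Boolean operations and order on $\cu E$ are written $\top,\bot,\sqcap,\sqcup,\neg,\sqsubseteq$. Every family of events has a supremum and an infimum, and each is attained on a countable subfamily.

Let $\sigma(A)$ be the $\sigma$-algebra generated by the events $\ev{\varphi(\bar a)}$ with $\bar a$ in $A$. Let $G_C$ be the group of automorphisms of $\cu N$ that fix $C$ pointwise. The \emph{law} of a sequence $\bar a$ is the measure $\varphi\mapsto\mu\ev{\varphi(\bar a)}$ on formulas modulo $T$. We write $b\in\acl^\omega(A)$ if $b(\omega)\in\acl(A_0(\omega))$ almost surely for some countable $A_0\subseteq A$. A relation is \emph{pointwise anti-reflexive} if $a\ind_C a$ implies $a\in\acl^\omega(C)$.

\begin{result} \label{f-rand} \leavevmode
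\begin{enumerate}
\item {\rm [BK, 2.9 and 2.10]} $T^R$ eliminates quantifiers. Taking laws is a bijection from its types of random elements, in any number of variables, to the finitely additive probability measures on formulas modulo $T$.
\item {\rm [BK, 2.7], [AGK1, 2.1.8]} For all $\varphi$ and $\bar b$ there is $a$ with $\ev{\varphi(a,\bar b)}=\ev{\exists u\,\varphi(u,\bar b)}$. Every event has the form $\ev{a=b}$. For all $a,b,\sa Z$, some element agrees with $a$ on $\sa Z$ and with $b$ on $\neg\sa Z$. These statements hold in every model of $T^R$.
\item {\rm [AGK1, 3.1.2, 3.3.6, and 3.3.7]} The events definable over $A$ are those in $\sigma(A)$. In $\cu K$ we have $\acl(A)=\dcl(A)$, and this is the metric closure of the set of $b$ such that $\ev{\theta(b,\bar a)}=\top$ for some functional $\theta$ and some $\bar a$ in $A$.
\item {\rm [BK, Section 5]} If $T$ is stable, then so is $T^R$.
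\item {\rm [AGK2, 5.4.2]} There is a map $a\mapsto\ti a$ from $\cu M$ to $\cu K$ such that $\ev{\varphi(\ti{\bar a})}=\top$ whenever $\cu M\models\varphi(\bar a)$.
\end{enumerate}
\end{result}

A \emph{model} will mean the set of random elements of a small elementary submodel of $\cu N$. A model is \emph{rich over} $C$ if it contains $C$ and is $\kappa$-saturated and strongly $\kappa$-homogeneous for $\kappa=(|C|+\aleph_0)^+$. Every small set lies in such a model.

A pair $(u,v)$ is \emph{separated} if $\ev{u\ne v}=\top$. Given such a pair, the \emph{code} of an event $\sa Z$ is the element that equals $v$ on $\sa Z$ and $u$ elsewhere. The event and its code are interdefinable over $uv$. So if $u,v\in D$, the code lies in $\dcl(D)$ exactly when $\sa Z\in\sigma(D)$.

\begin{lemma} \label{l-compact}
A small set of conditions of the form $\sa Z\sqsubseteq\ev{\varphi(\bar x,\bar b)}$ is satisfiable in $\cu N$ if each finite subset is satisfiable at almost every $\omega$.
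\end{lemma}

\begin{proof}
Write each $\sa Z$ as $\ev{c=d}$. Then a finite subset says that one first order formula holds almost surely. Apply Result \ref{f-rand} (2) and saturation.
\end{proof}

\subsection{Mixtures}

Since $\cu E$ is atomless and $\cu N$ is saturated, there are events and random variables with any given distribution that are independent of a given $\sigma(A)$. The \emph{mixture} of sequences $\bar d_1,\dots,\bar d_n$ along a partition $\sa Z_1,\dots,\sa Z_n$ is the sequence that agrees with $\bar d_i$ on $\sa Z_i$. The mixture of two sequences along $\sa Z$ uses the partition $\sa Z,\neg\sa Z$.

\begin{lemma} \label{l-mix}
Let $\bar d$ be the mixture of $\bar d_1,\dots,\bar d_n$ along a partition independent of $\sigma(B\bar d_1\dots\bar d_n)$. Then
$$\mu(\sa Z_i\sqcap\ev{\varphi(\bar d,B)})=\mu(\sa Z_i)\,\mu\ev{\varphi(\bar d_i,B)}.$$
If all $\bar d_i$ have the same type over $C\subseteq B$, then $\bar d$ has that type, and the partition is independent of $\sigma(C\bar d)$.
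\end{lemma}

\begin{proof}
On $\sa Z_i$ we may replace $\bar d$ by $\bar d_i$, which gives the equation. For formulas over $C$ the last factor does not depend on $i$, which gives the rest.
\end{proof}

The next lemma is a form of Ben Yaacov's theorem [Be] that types in $T^R$ are Lascar types.

\begin{lemma} \label{l-lascar}
If $A\equiv_C B$, then for each $E$ there is $E'\equiv_C E$ with $A\equiv_{CE'}B$.
\end{lemma}

\begin{proof}
Take $g\in G_C$ with $gA=B$. Let $E_n$ be the mixture of $gE,\dots,g^nE$ along a partition into $n$ equally likely events, independent of the events definable from these sets and $ABC$. Then $E_n\equiv_C E$. Given $\varphi$, put $r_k=\mu\ev{\varphi(A,g^kE,C)}$. The probabilities of $\varphi(A,E_n,C)$ and $\varphi(B,E_n,C)$ are $(r_1+\dots+r_n)/n$ and $(r_0+\dots+r_{n-1})/n$. They differ by at most $1/n$, so $E'$ exists by saturation.
\end{proof}

\section{Hilbert Space Independence}

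\subsection{An Orthogonality Lemma}

Suppose a group acts by linear isometries on a real Hilbert space. The projection of a vector $\xi$ onto the space of fixed vectors is the element of least norm in the closed convex hull of the orbit of $\xi$. This is the Alaoglu--Birkhoff theorem. When the group is $G_D$, we write $H_D$ for the fixed vectors and $P_D$ for the projection. Note that $H_D$ increases with $D$ and that $gH_D=H_{gD}$. We do not assume that actions are continuous.

\begin{lemma} \label{l-orth}
Let $G_C$ act by linear isometries on $H$. Let $A,B\supseteq C$, and let $\Xi\subseteq H_A$ be small. Then there is $g\in G_C$ such that
$$\ip{g\xi,\zeta}=\ip{P_C\xi,\zeta}\quad\text{for all }\xi\in\Xi\text{ and }\zeta\in H_B.$$
\end{lemma}

\begin{proof}
Let $F$ be a small subset of $G_C$ that contains the identity. Say that $F$ is \emph{coherent over} $E$ if $fA\equiv_{CE}A$ for all $f\in F$. Say that $F$ is \emph{coherent} if every $E$ has a conjugate over $C$ over which $F$ is coherent. The set $\{1\}$ is coherent. By saturation, so is the union of a small chain of coherent sets.

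If $F$ is coherent over one model $K\supseteq C$, then $F$ is coherent. Indeed, take $E'\equiv_K E$ whose type over $K\cup\bigcup_{f\in F}fA$ is approximately finitely satisfiable in $K$. That type does not split over $K$, so $F$ is coherent over $E'$.

Fix $\xi\in\Xi$, and let $\eta(F)$ be the element of least norm in the closed convex hull of $F\xi$.
\medskip

\textbf{Claim.} If $F$ is coherent and $\eta=\eta(F)\notin H_C$, there is a coherent $F'\supseteq F$ with $\|\eta(F')\|<\|\eta\|$.

\emph{Proof of Claim.} Suppose that $F$ is coherent over a model $K\supseteq C$, and that $k\eta\ne\eta$ for some $k\in G_K$. Then $F'=F\cup kF$ is coherent over $K$, and $\|\eta(F')\|\le\|(\eta+k\eta)/2\|<\|\eta\|$.

Suppose there are no such $K$ and $k$. We show that $\eta\in H_C$. Take a model $K_0\supseteq C$ and a $|K_0|^+$-saturated model $E\supseteq K_0$. After conjugating both over $C$, we may assume that $F$ is coherent over $E$. Then $\eta\in H_K$ for every model $K\in[C,E]$. Let $h\in G_C$. By Lemma \ref{l-lascar} there is $K_1\equiv_C K_0$ with $K_0\equiv_{K_1}hK_0$. Choose $t\in G_{K_0}$ with $tK_1\subseteq E$. Then $\eta\in H_{K_0}\cap H_{tK_1}$, so $\eta=t^{-1}\eta\in H_{K_1}$. Some $k\in G_{K_1}$ agrees with $h$ on $K_0$, and so $h\eta=k\eta=\eta$. This proves the Claim.
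\medskip

Apply the Claim repeatedly, taking unions at limit stages. There is no strictly decreasing $\omega_1$-sequence of reals, so we reach a coherent $F$ with $\eta(F)\in H_C$. Since $P_C$ is constant on the closed convex hull of $G_C\xi$, we have $\eta(F)=P_C\xi$. This stays true when $F$ is enlarged. Treating the elements of $\Xi$ in turn, we get one coherent $F$ such that $P_C\xi$ is in the closed convex hull of $F\xi$ for all $\xi\in\Xi$.

Choose $g\in G_C$ such that $F$ is coherent over $g^{-1}B$. Each $f\in F$ agrees on $A$ with an element of $G_{g^{-1}B}$. Hence $\ip{f\xi,g^{-1}\zeta}=\ip{\xi,g^{-1}\zeta}$ for $\zeta\in H_B$. Taking convex combinations and limits gives $\ip{g\xi,\zeta}=\ip{P_C\xi,g^{-1}\zeta}=\ip{P_C\xi,\zeta}$.
\end{proof}

\subsection{Independence without Base Monotonicity}

The kernel $\mu\ev{a=b}$ on $\cu K$ is positive semidefinite, since it is an average of indicator functions of equivalence relations. In this subsection, $H$ is the Hilbert space generated by vectors $\delta_a$, $a\in\cu K$, with $\ip{\delta_a,\delta_b}=\mu\ev{a=b}$. The map $a\mapsto\delta_a$ is injective, and $\Aut(\cu N)$ acts on $H$.

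\begin{df}
$A\ind[h]_C B$ means that $\ip{\xi,\zeta}=\ip{P_C\xi,P_C\zeta}$ for all $\xi\in H_{AC}$ and $\zeta\in H_{BC}$. Equivalently, $P_{BC}H_{AC}\subseteq H_C$.
\end{df}

\begin{lemma} \label{l-finite}
The union of the spaces $H_{D_0}$, for finite $D_0\subseteq D$, is dense in $H_D$. The space $H_D$ has a dense subset of size at most $|D|+\aleph_0$.
\end{lemma}

\begin{proof}
Let $\xi\in H_D$, and take $\ell(\bar a)=\sum_i r_i\delta_{a_i}$ within $\varepsilon$ of $\xi$. If $\bar a'\equiv_D\bar a$, then $\|\ell(\bar a')-\ell(\bar a)\|\le2\varepsilon$. This norm is a continuous function of $\tp(\bar a\bar a')$. By compactness, $\tp(\bar a/D)$ has an open neighborhood, defined over a finite $D_0\subseteq D$, on which $\|\ell(\bar a')-\ell(\bar a)\|<3\varepsilon$. So $P_{D_0}\ell(\bar a)$ is within $4\varepsilon$ of $\xi$. The neighborhood is realized in every model $E\supseteq D$, so $H_D$ is in the closed span of $\{\delta_e\mid e\in E\}$. Now take $E$ of density at most $|D|+\aleph_0$.
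\end{proof}

\begin{thm} \label{t-hilbert}
For every $T$, the relation $\ind[h]$ satisfies all the axioms for a strict independence relation except perhaps base monotonicity. It has symmetry, full existence, and small local character, and is countably based.
\end{thm}

\begin{proof}
Invariance, monotonicity, normality, and symmetry are immediate. Finite character follows from Lemma \ref{l-finite}.

\emph{Transitivity:} Suppose $C\in[D,B]$, $B\ind[h]_C A$, and $C\ind[h]_D A$. Then $P_B\zeta=P_C\zeta=P_D\zeta$ for all $\zeta\in H_{AD}$.

\emph{Anti-reflexivity:} If $a\ind[h]_C a$, then $\delta_a\in H_C$, so $G_C$ fixes $a$.

\emph{Full existence and extension:} Apply Lemma \ref{l-orth} to $AC$, $BC$, and a small dense subset of $H_{AC}$. Then $gA\ind[h]_C B$. Extension follows by Result \ref{f-adler} (2).

\emph{Small local character:} By Lemma \ref{l-finite}, each vector in $H_B$ is in $H_D$ for some countable $D\subseteq B$. So we can extend $C_0$ to a chain of subsets $C_n$ of $B$, of size at most $|A|+\aleph_0$, with $P_BH_{AC_n}\subseteq H_{C_{n+1}}$. By Lemma \ref{l-finite} again, the union $C$ satisfies $P_BH_{AC}\subseteq H_C$.

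\emph{Countably based:} Suppose $A\ind[h]_C B$, and let $A',B',C'$ be countable subsets of $A,B,C$. Take a countable $D\in[C',C]$ with $A'\ind[h]_D C$. For $\xi\in H_{A'D}$ we have $P_{BC}\xi=P_C\xi\in H_D$, so $A'\ind[h]_D B'$.

For the converse, let $\xi\in H_{AC}$ and $\zeta\in H_{BC}$. Choose countable $A',B',C'$ with $\xi\in H_{A'C'}$, $\zeta\in H_{B'C'}$, and $P_C\xi\in H_{C'}$. If $D\in[C',C]$ and $A'\ind[h]_D B'$, then $\ip{\xi,\zeta}=\ip{P_D\xi,\zeta}=\ip{P_C\xi,\zeta}$.
\end{proof}

\section{A Dichotomy}

\subsection{The Closure Operator of a Relation}

In this subsection and the next, $\ind$ is a semi-independence relation for $T^R$. Put
$$\icl(C)=\{a\in\cu K\mid a\ind_C a\}.$$
This set need not be small.

\begin{lemma} \label{l-icl} \leavevmode
\begin{enumerate}
\item $a\in\icl(C)$ if and only if $a\ind_C B$ for all $B$. If $C\subseteq D$, then $\dcl(C)\subseteq\icl(C)\subseteq\icl(D)$.
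\item If $A\ind_C B$ and $a\in\icl(AC)$, then $aA\ind_C B$.
\item If $A\subseteq\icl(C)$, then $\icl(AC)=\icl(C)$.
\item Suppose $A\ind_C B$ and $D\in[C,\dcl(BC)]$. Then $a\ind_D\dcl(BC)$ for all $a\in\icl(AD)$. In particular, $\dcl(AD)\cap\dcl(BC)\subseteq\icl(D)$.
\item If $\ind$ is strict, then $\ind\Rightarrow\thind$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equivalence follows from extension, because $a'\equiv_{aC}a$ forces $a'=a$. The two inclusions follow from full existence and base monotonicity.

(2) By (1) and normality, $aAC\ind_{AC}B$ and $AC\ind_C B$. Apply transitivity.

(3) For any $B$ we have $\emptyset\ind_C B$. By (2), induction, and finite character, $A\ind_C B$. Apply (2) once more.

(4) Extension and invariance give $A\ind_C\dcl(BC)$. Apply base monotonicity and (2).

(5) By (4) and $\acl=\dcl$ in $\cu K$, we have $\ind\Rightarrow\ind[M]$. Now use extension.
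\end{proof}

If $D$ contains a separated pair, let $\cu E(D)$ be the set of events whose codes lie in $\icl(D)$. By (1) and (3), $\cu E(D)$ does not depend on the pair, is a $\sigma$-algebra containing $\sigma(D)$, and increases with $D$. Also, $g\cu E(D)=\cu E(gD)$ for every automorphism $g$.

\subsection{The Two Alternatives}

\begin{lemma} \label{l-invariant}
If $\cu E(D)=\sigma(D)$ whenever $D$ contains a separated pair, then $\ind\Rightarrow\ind[i]$.
\end{lemma}

\begin{proof}
By extension, it suffices to show that if $E$ is rich over $C$ and $\bar a\ind_C E$, then $\tp(\bar a/E)$ does not split over $C$. Fix a formula $\varphi$. For a tuple $\bar d$ in $E$, let $f_{\bar d}$ be the conditional probability of $\ev{\varphi(\bar a,\bar d)}$ given $\sigma(E)$.
\medskip

\textbf{Claim.} If $\bar d$ contains a separated pair, then $f_{\bar d}$ is $\sigma(C\bar d)$-measurable.

\emph{Proof of Claim.} Choose $D\in[C\bar d,E]$ such that $D\setminus C$ is countable and $f_{\bar d}$ is $\sigma(D)$-measurable. Choose tuples $\bar a_n$ in $E$, for $n\in\BN$, with $\bar a_n\equiv_{D\bar a_{<n}}\bar a$. Then $\bar a_n\ind_C D\bar a_{<n}$, so $C\bar a_{\le n}\ind_{C\bar a_{<n}}D$ by base monotonicity and normality. By transitivity and finite character, $A^*\ind_C D$, where $A^*=\bigcup_n\bar a_n$.

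Let $I_n$ be the indicator function of $\ev{\varphi(\bar a_n,\bar d)}$. By the choice of $\bar a_n$, its conditional expectation given $\sigma(D\bar a_{<n})$ is $f_{\bar d}$. So the bounded functions $I_n-f_{\bar d}$ are pairwise orthogonal, and the averages of the $I_n$ converge in $L^2$ to $f_{\bar d}$. Thus each event $\{f_{\bar d}>r\}$ lies in $\sigma(A^*\bar d)\cap\sigma(D)$. By Lemma \ref{l-icl} (4), it lies in $\cu E(C\bar d)=\sigma(C\bar d)$. This proves the Claim.
\medskip

Let $\bar d\equiv_C\bar d'$ be tuples in $E$, possibly including elements of $C$. We must show that $\BE[f_{\bar d}]=\BE[f_{\bar d'}]$. After lengthening both tuples, we may assume that they begin with separated pairs. Take $\sa Z\in\sigma(E)$ of probability $1/2$ and independent of $\sigma(C\bar d\bar d')$. Let $\bar d''$ be the mixture of $\bar d$ and $\bar d'$ along $\sa Z$. Then $f_{\bar d''}$ agrees with $f_{\bar d}$ on $\sa Z$ and with $f_{\bar d'}$ on $\neg\sa Z$. By the Claim and Lemma \ref{l-mix}, $\sa Z$ is independent of each of these three functions. Therefore
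$$\BE[f_{\bar d''}]=2\BE[1_{\sa Z}f_{\bar d''}]=2\BE[1_{\sa Z}f_{\bar d}]=\BE[f_{\bar d}].$$
The same computation with $\neg\sa Z$ gives $\BE[f_{\bar d''}]=\BE[f_{\bar d'}]$.
\end{proof}

\begin{lemma} \label{l-blind}
If $\cu E(D)\ne\sigma(D)$ for some $D$ containing a separated pair, then $\acl^\omega(C)\subseteq\icl(C)$ for all $C$.
\end{lemma}

\begin{proof}
Conditional probabilities in this proof are taken given $\sigma(D)$. Let $f$ be the conditional probability of an event in $\cu E(D)\setminus\sigma(D)$. By quantifier elimination, all events with conditional probability $f$ are conjugate over $D$, so they all lie in $\cu E(D)$. Choose $k$ such that $\sa W=\{1/k\le f\le1-1/k\}$ is not null.

Every event below $\sa W$ is a union of $k$ events $\sa Y$, each with conditional probability $h\le\min(f,1-f)$. For such a $\sa Y$, use an independent uniform random variable to split $\neg\sa Y$ into events $\sa Y_1,\sa Y_2,\sa Y_3$ with conditional probabilities $f-h$, $h$, and $1-f-h$. Then $\sa Y\sqcup\sa Y_1$ and $\sa Y_1\sqcup\sa Y_2$ lie in $\cu E(D)$, and hence so does $\sa Y$. Thus $\cu E(D)$ contains all events below $\sa W$.

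Events of equal probability are conjugate, so finitely many conjugates $g_j\sa W$ cover $\top$. For $D^*=\bigcup_jg_jD$ we get $\cu E(D^*)=\cu E$.

Now let $a\in\acl^\omega(C_0)$ with $C_0\subseteq C$ countable. By Result \ref{f-rand} (2), there is a countable $B$ with $\acl(C_0(\omega))\subseteq B(\omega)$ almost surely. These properties of $B$ and $D^*$ are preserved by $G_C$, so by full existence we may assume that $BD^*\ind_C a$. The element $a$ is definable from $B$ and the events $\ev{a=b}$, $b\in B$. The codes of these events lie in $\icl(D^*)$, so $a\in\icl(BD^*C)$ by Lemma \ref{l-icl} (3). Then $a\ind_C a$ by Lemma \ref{l-icl} (2).
\end{proof}

\begin{thm} \label{t-dichotomy}
Every semi-independence relation $\ind$ for $T^R$ satisfies exactly one of the following:
\begin{itemize}
\item[(a)] $a\ind_C a$ whenever $a\in\acl^\omega(C)$;
\item[(b)] $\ind\Rightarrow\ind[i]$.
\end{itemize}
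It satisfies (b) if and only if it is strict.
\end{thm}

\begin{proof}
At least one holds, by Lemmas \ref{l-invariant} and \ref{l-blind}. If (b) holds, then $\ind$ is strict. If (a) holds, then it is not, because for a separated pair $(u,v)$ the code of an event outside $\sigma(uv)$ lies in $\acl^\omega(uv)\setminus\acl(uv)$.
\end{proof}

\subsection{Strictness and Local Character}

\begin{prop} \label{p-stable}
If $\ind[M]$ has local character in $T^R$, then $T$ is stable.
\end{prop}

\begin{proof}
Since $T$ has at most $2^{\aleph_0}$ $1$-types, one small infinite cardinal $\kappa$ serves as $\kappa(\ti a)$ for all $a$ in $\cu M$. Let $B$ be a subset of $\cu M$ of size $\lambda=2^{2^\kappa}$, and fix $u\ne v$ in $B$. Take independent events $\sa Z_j$, $j<\kappa$, of probability $1/2$. Let $z_j$ be their codes for the pair $(\ti u,\ti v)$, and put $B^*=\ti B\cup\{z_j\mid j<\kappa\}$.

Given $a$ in $\cu M$, there are $C\in[uv,B]$ and $J\subseteq\kappa$, both of size less than $\kappa$, with $\ti a\ind[M]_{C^*}B^*$ for $C^*=\ti C\cup\{z_j\mid j\in J\}$. Suppose that $\bar d\equiv_C\bar d'$ are in $B$ and $\varphi(a,\bar d)\wedge\neg\varphi(a,\bar d')$ holds. Choose $k\in\kappa\setminus J$, and let $\bar e$ be the mixture of $\ti{\bar d}$ and $\ti{\bar d'}$ along $\sa Z_k$. Then $D=C^*\bar e$ belongs to $[C^*,\dcl(B^*)]$. The algebra $\sigma(\ti C\bar e)$ is trivial, so $\sigma(D)$ is generated by the $\sa Z_j$ with $j\in J$. But $\sa Z_k=\ev{\varphi(\ti a,\bar e)}$. Hence $z_k\in(\dcl(\ti aD)\cap B^*)\setminus\dcl(D)$, a contradiction.

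So every $1$-type over $B$ does not split over some subset of size less than $\kappa$. There are at most $\lambda^\kappa\cdot2^{2^\kappa}=\lambda$ such types, so $T$ is stable.
\end{proof}

\begin{thm} \label{t-unique}
Let $\ind$ be an independence relation for $T^R$. Suppose that $a\ind_C a$ fails for some $C$ and some $a\in\acl^\omega(C)$. Then $T$ is stable and $\ind=\ind[d]$.
\end{thm}

\begin{proof}
By Theorem \ref{t-dichotomy}, $\ind$ is strict and $\ind\Rightarrow\ind[i]\Rightarrow\ind[d]$. By Lemma \ref{l-icl} (5), $\ind[M]$ has local character, so $T$ and $T^R$ are stable. Suppose $A\ind[d]_D B$, and take $A'\equiv_D A$ with $A'\ind_D B$. Then $\tp(A'/BD)$ has a $G_D$-invariant global extension. In a stable theory the global nonforking extensions of $\tp(A/D)$ are conjugate over $D$, so this extension is the only one. Hence $A\equiv_{BD}A'$, and $A\ind_D B$.
\end{proof}

\section{Pointwise Thorn Independence}

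Following [AGK2], we write $A\pwind_C B$ if for all countable $A'\subseteq A$, $B'\subseteq B$, $C'\subseteq C$ there is a countable $D\in[C',C]$ such that $A'(\omega)\thind_{D(\omega)}B'(\omega)$ almost surely. This relation is countably based.

\subsection{Tests}

We first express thorn forking in $\cu M$ by formulas; compare [Ad3]. A \emph{test} $\tau$ consists of a formula $\varphi_\tau(\bar x,\bar w)$ and finitely many algebraical formulas $\psi_i(u_i,\bar x,\bar y_i)$, where each $\bar y_i$ is nonempty. Let $\chi_\tau(\bar w,\bar u,\bar y)$ be the formula $\forall\bar x\,(\varphi_\tau\to\bigvee_i\psi_i)$. Let $\Sigma_\tau(\bar w,C)$ be the set of all formulas
$$\exists\bar u\,\exists\bar y\,\Big[\chi_\tau(\bar w,\bar u,\bar y)\wedge\bigwedge_i\neg\theta_i(u_i,\bar y_i,\bar c)\Big]$$
with $\theta_i$ algebraical and $\bar c$ in $C$.

\begin{lemma} \label{l-test}
In $\cu M$, $A\thind_C B$ fails if and only if there are a test $\tau$ and tuples $\bar a$ in $A$ and $\bar b$ in $BC$ such that $\varphi_\tau(\bar a,\bar b)$ and all formulas in $\Sigma_\tau(\bar b,C)$ hold.
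\end{lemma}

\begin{proof}
Call $\psi(e,\bar x,\bar d)$ \emph{forbidden} if $\psi$ is algebraical and $e\notin\acl(C\bar d)$. For $E\supseteq C$, the relation $A'\ind[M]_C E$ says exactly that no tuple in $A'$ satisfies a forbidden formula with parameters in $\acl(E)$. By compactness, $A\thind_C B$ fails if and only if some formula in $\tp(A/BC)$ implies a finite disjunction of forbidden formulas. In each of these we may take $\bar d$ nonempty, because full existence for $\ind[a]$ lets us add a dummy parameter while keeping $e$ nonalgebraic.

Finite disjunctions of algebraical formulas are algebraical. So by saturation, $\Sigma_\tau(\bar b,C)$ holds if and only if there are $\bar e,\bar d$ with $\chi_\tau(\bar b,\bar e,\bar d)$ and $e_i\notin\acl(C\bar d_i)$ for all $i$.
\end{proof}

For $\bar b$ and $C$ in $\cu K$, let $\sa F_\tau(\bar b/C)$ be the infimum of the events $\ev{\rho}$ with $\rho\in\Sigma_\tau(\bar b,C)$. It belongs to $\sigma(\bar bC)$ and decreases as $C$ increases.

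\begin{lemma} \label{l-pointwise}
$A\pwind_C B$ holds if and only if
\begin{equation} \label{e-test}
\ev{\varphi_\tau(\bar a,\bar b)}\sqcap\sa F_\tau(\bar b/C)=\bot\quad\text{for all $\tau$, all $\bar a$ in $A$, and all $\bar b$ in $BC$.}
\end{equation}
Moreover, let $Y\supseteq ABC$ be small. If $A\pwind_C B$ holds, then $(A\cap X)\pwind_{C\cap X}(B\cap X)$ holds for a closed unbounded family of countable $X\subseteq Y$. Otherwise it fails for all sufficiently large countable $X\subseteq Y$.
\end{lemma}

\begin{proof}
For countable sets, Lemma \ref{l-test} shows that (\ref{e-test}) is equivalent to thorn independence at almost every point. Consider the countable $X\subseteq Y$ such that $\sa F_\tau(\bar b/C\cap X)=\sa F_\tau(\bar b/C)$ for all $\tau$ and all $\bar b$ in $X$. They form a closed unbounded family, since each infimum is attained on a countable subfamily. If (\ref{e-test}) holds, it holds for the traces of $A,B,C$ on each such $X$. If it fails for $\tau,\bar a,\bar b$, then it fails for all subsets $A',B',D$ of $A,B,C$ with $\bar a$ in $A'$ and $\bar b$ in $B'D$. All the assertions follow.
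\end{proof}

\subsection{Real Rosy Theories}

\begin{thm} \label{t-pointwise}
If $T$ is real rosy, then $\pwind$ is a pointwise anti-reflexive independence relation with small local character.
\end{thm}

\begin{proof}
Invariance, monotonicity, and finite character are visible in (\ref{e-test}). Base monotonicity, transitivity, normality, and symmetry hold for $\thind$ in $\cu M$. Hence they hold for $\pwind$ on countable sets. They pass to all small sets by the second part of Lemma \ref{l-pointwise}, since finitely many closed unbounded families have unbounded intersection. Pointwise anti-reflexivity follows from anti-reflexivity in $\cu M$.

\emph{Full existence and extension:} Take a variable $x_a$ for each $a\in A$. Consider the conditions
$$\ev{\theta(\bar a,\bar c)}\sqsubseteq\ev{\theta(x_{\bar a},\bar c)},\qquad \sa F_\tau(\bar b/C)\sqsubseteq\ev{\neg\varphi_\tau(x_{\bar a},\bar b)},$$
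for all formulas $\theta$, all tests $\tau$, and all tuples $\bar a,\bar b,\bar c$ in $A,BC,C$. Finitely many of them involve only finite subsets $A_0,B_0,C_0$ of these sets. At each $\omega$, some conjugate of $A_0(\omega)$ over $C_0(\omega)$ is thorn independent from $B_0(\omega)$ over $C_0(\omega)$. Since $\sa F_\tau(\bar b/C)\sqsubseteq\sa F_\tau(\bar b/C_0)$, Lemma \ref{l-test} shows that for almost all $\omega$ this conjugate satisfies the given conditions at $\omega$.

By Lemma \ref{l-compact}, the whole set has a solution $A'$. Then $A'\equiv_C A$ by quantifier elimination, and $A'\pwind_C B$ by (\ref{e-test}). Extension follows by Result \ref{f-adler} (2).

\emph{Small local character:} We use the blanketing construction of [AGK2, Section 7.4]. Suprema are attained on countable subfamilies. So by closing off in countably many steps, we find $C\in[C_0,B]$ of size at most $|A|+\aleph_0$ such that
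$$\sup_{\bar b\text{ in }B}\ev{\varphi(\bar b,\bar a)}=\sup_{\bar c\text{ in }C}\ev{\varphi(\bar c,\bar a)}$$
for all $\varphi$ and all $\bar a$ in $AC$. By full existence, $C\pwind_C A$. Thus each $\ev{\varphi_\tau(\bar c,\bar a)}$ is disjoint from $\sa F_\tau(\bar a/C)$, and hence so is each $\ev{\varphi_\tau(\bar b,\bar a)}$. This gives $B\pwind_C A$, and symmetry finishes the proof.
\end{proof}

\subsection{The Converse}

\begin{thm} \label{t-converse}
If $\ind$ is a pointwise anti-reflexive independence relation for $T^R$, then $\ind\Rightarrow\pwind$ and $T$ is real rosy.
\end{thm}

\begin{proof}
Suppose that $A\ind_C B$, but (\ref{e-test}) fails for $\tau,\bar a,\bar b$. Put $\sa F=\sa F_\tau(\bar b/C)$. By Lemma \ref{l-compact}, there are $\bar e,\bar d$ in $\cu K$ such that
$$\sa F\sqsubseteq\ev{\chi_\tau(\bar b,\bar e,\bar d)}\quad\text{and}\quad\sa F\sqsubseteq\ev{\neg\theta(e_i,\bar d_i,\bar c)}$$
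for all $i$, all algebraical $\theta$, and all $\bar c$ in $C$. Since $\sa F\in\sigma(BC)$, we may assume by extension that $A\ind_C B\bar d\bar e$. For some $i$, the event $\sa V=\sa F\sqcap\ev{\psi_i(e_i,\bar a,\bar d_i)}$ is not null. Put $D=C\bar d_i$. We treat the two alternatives of Theorem \ref{t-dichotomy}.

In case (a), let $e'$ agree with $e_i$ on $\sa V$ and with the first term of $\bar d_i$ elsewhere. Then $e'$ is pointwise algebraic over both $AD$ and $e_iD$, so it lies in $\icl(AD)\cap\icl(e_iD)$. By Lemma \ref{l-icl} (4), $e'\ind_D e_i$. By symmetry and Lemma \ref{l-icl} (2), $e'\ind_D e'$. So $e'\in\acl^\omega(D)$. This is impossible, since on $\sa V$ it satisfies no algebraical formula over $D$.

In case (b), let $q(\bar x)$ be a $G_C$-invariant global extension of $\tp(\bar a/BC\bar d\bar e)$. By Lemma \ref{l-compact}, there are elements $e^n$, $n\in\BN$, that are pairwise distinct almost everywhere on $\sa F$ and satisfy $\ev{\theta(e^n,D)}=\ev{\theta(e_i,D)}$ for all formulas $\theta$. By quantifier elimination, $(e^n,\sa F)\equiv_D(e_i,\sa F)$. So $q$ says that each event $\sa F\sqcap\ev{\psi_i(e^n,\bar x,\bar d_i)}$ has probability $\mu(\sa V)>0$. But $\psi_i$ is algebraical, so the sum of these probabilities is finite. This is again a contradiction.

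Thus $\ind\Rightarrow\pwind$, and $\pwind$ has local character. For sets in $\cu M$, Lemmas \ref{l-test} and \ref{l-pointwise} show that $\ti A\pwind_{\ti C}\ti B$ implies $A\thind_C B$. So $\thind$ has local character in $\cu M$.
\end{proof}

\section{Thorn Independence in Randomizations}

\subsection{Overlapping Types}

Fix a sequence of variables $x$ and a set $E\subseteq\cu K$. Form the Boolean algebra of first order formulas $\varphi(x,\bar e)$ modulo $T$, treating the elements of $E$ as further free variables. A \emph{measure over $E$} is a finite, nonnegative, finitely additive measure on this algebra. It extends uniquely to the Baire sets of the Stone space, and each Baire set involves only countably many variables.

We identify $\tp(A/E)$ with the measure $\varphi(x,\bar e)\mapsto\mu\ev{\varphi(A,\bar e)}$. By Result \ref{f-rand} (1), the types over $E$ are the measures that give each formula $\theta(\bar e)$ without $x$ the value $\mu\ev{\theta(\bar e)}$. Automorphisms act by $(gp)(\varphi(x,g\bar e))=p(\varphi(x,\bar e))$.

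\begin{df}
Two types over $E$ \emph{overlap} if, for every formula $\theta(\bar e)$ over $E$ without $x$ such that $\mu\ev{\theta(\bar e)}>0$, their restrictions to $\theta(\bar e)$ are not mutually singular.
\end{df}

\begin{thm} \label{t-overlap}
Let $E$ be rich over $C$. Then $A\ind[M]_C E$ if and only if $p=\tp(A/E)$ overlaps $gp$ for all $g\in\Aut(E/C)$. Hence $A\thind_C B$ if and only if $\tp(A/BC)$ has an extension with this property to every $E\supseteq B$ that is rich over $C$.
\end{thm}

\begin{proof}
Suppose that $p$ and $g^{-1}p$ are mutually singular on $\theta$. Then there are a countable sequence $\bar d$ in $E$ and a Baire set $X(x,\bar d)$ with
$$\ev{X(A,\bar d)}=\ev{\theta(\bar d)}\ne\bot,\qquad\ev{X(A,g\bar d)}=\bot.$$
We may assume that $\bar d$ begins with a separated pair. Take $\sa Z\in\sigma(E)$ of probability $1/2$ and independent of $\sigma(C\bar d\,g\bar d)$. Let $\bar e$ be the mixture of $\bar d$ and $g\bar d$ along $\sa Z$. The event
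$$\sa Y=\ev{X(A,\bar e)}=\sa Z\sqcap\ev{\theta(\bar d)}$$
lies in $\sigma(A\bar e)\cap\sigma(E)$. It is not null and is below $\sa Z$, so it is not independent of $\sa Z$. By Lemma \ref{l-mix}, $\sa Y\notin\sigma(C\bar e)$. Its code shows that $A\ind[a]_{C\bar e}E$ fails.

Conversely, suppose that $p$ overlaps its conjugates. Let $D\in[C,E]$ and $e\in\dcl(AD)\cap E$. We show that $e\in\dcl(D)$, and for this we may assume that $D\setminus C$ is countable. Let $g\in\Aut(E/D)$ and $\varepsilon>0$. By Result \ref{f-rand} (3), there are a functional formula $\psi$ and a tuple $\bar d$ in $D$ with $p(\neg\psi(e,x,\bar d))<\varepsilon$. Then
$$(gp)(e\ne ge\wedge\psi(e,x,\bar d))\le(gp)(\neg\psi(ge,x,\bar d))<\varepsilon.$$
So $p$ and $gp$ are mutually singular on the formula $e\ne ge$, and therefore $ge=e$. Since $E$ is rich over $D$, it follows that $e\in\dcl(D)$.
\end{proof}

\begin{cor} \label{c-dominate}
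Suppose that $q$ is a $G_C$-invariant global type, $0<\varepsilon<1$, and $\tp(A/BC)\ge\varepsilon q$ on formulas over $BC$. Then $A\thind_C B$.
\end{cor}

\begin{proof}
Over $BC$ we can write $\tp(A/BC)=\varepsilon q+(1-\varepsilon)r$ for a type $r$. Extend $r$ arbitrarily to a rich model $E$. All conjugates of $\varepsilon q+(1-\varepsilon)r$ over $C$ dominate $\varepsilon q$, so they overlap.
\end{proof}

\begin{cor} \label{c-fail}
For every $T$, thorn independence in $T^R$ has neither finite character nor symmetry, and it differs from $\ind[\tho\wedge]$.
\end{cor}

\begin{proof}
Let $C=\{\ti u,\ti v\}$ with $u\ne v$. Take an event $\sa Y$ of probability $1/2$, and events $\sa Z_1\sqsupseteq\sa Z_2\sqsupseteq\cdots$ independent of $\sa Y$ with $\mu(\sa Z_n)=2^{-n}$. Let $b$, $a_0$, and $a_n$ for $n\ge1$ be the codes of $\sa Y$, $\neg\sa Y\sqcap\neg\sa Z_1$, and $\sa Y\sqcap\neg\sa Z_n$.

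On $\sa Z_n$, which is independent of $\sigma(bC)$, the elements $a_0,\dots,a_n$ all equal $\ti u$. Applying Corollary \ref{c-dominate} to the global type of $(\ti u,\dots,\ti u)$ gives $a_0\dots a_n\thind_C b$. But the $a_n$ converge to $b\notin\acl(C)$, so finite character fails.

The code $z$ of $\sa Z_1$ lies in $\dcl(Ca_0a_1)$, and $a_1\in\dcl(Cbz)\setminus\dcl(Cz)$. So $b\ind[M]_C a_0a_1$ fails, although $a_0a_1\thind_C b$.

Finally, $a_1\ind[\tho\wedge]_C b$ fails, because $\sigma(C)$ is trivial and $\sa Y\sqcap\neg\sa Z_1$ is not independent of $\sa Y$.
\end{proof}

According to [EG, Theorem 3.2], thorn independence in a real rosy continuous theory satisfies the axioms with countable character in place of finite character. According to [AGK2, Remarks 2.2.5 (4)], such relations are symmetric. Corollary \ref{c-fail} for stable $T$ shows that these statements cannot both be right. We use neither.

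\subsection{Existence and Amenability}

A \emph{Keisler measure} over a set in $\cu M$ is a finitely additive probability measure on the sets definable over it.

\begin{df} \label{d-amenable}
$T$ is \emph{measurably amenable} if the following holds for every tuple $\bar c$ in $\cu M$ and every complete type $p(\bar x)$ over $\bar c$. Let $\nu(\bar y_0,\dots,\bar y_n)$ be a Keisler measure over $\bar c$ with the same marginal on each $\bar y_j$. Then $p$ and $\nu$ have a common extension to a Keisler measure $\lambda(\bar x,\bar y_0,\dots,\bar y_n)$ over $\bar c$ with the same marginal on each $\bar x\bar y_j$.
\end{df}

If one allows only types for $\nu$, then by compactness the condition says that $p$ extends to a global Keisler measure invariant over $\bar c$. That is amenability over $\bar c$ in the sense of [HKP].

We will use the Hilbert space of square roots of measures over a set $E$; see [Ka]. It is the union of the real spaces $L^2(\rho)$, for all measures $\rho$ over $E$, where $L^2(\rho)$ is embedded in $L^2(\rho')$ by multiplication with $\sqrt{d\rho/d\rho'}$ when $\rho\ll\rho'$. The vector $\sqrt\lambda$ is the function $1$ in $L^2(\lambda)$. We need two standard facts.
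\begin{itemize}
\item[(H1)] The vectors $\sqrt\lambda$ form a closed convex cone. For each formula $\varphi$, the function $\sqrt\lambda\mapsto\lambda(\varphi)=\|1_\varphi\sqrt\lambda\|^2$ is continuous and convex on it.
\item[(H2)] $\ip{\sqrt\lambda,\sqrt{\lambda'}}$ is the infimum of $\sum_j\sqrt{\lambda(\varphi_j)\lambda'(\varphi_j)}$ over all finite partitions into formulas. It is zero exactly when $\lambda$ and $\lambda'$ are mutually singular.
\end{itemize}

\begin{prop} \label{p-exist}
Let $\bar a,\bar c$ be tuples in $\cu M$, and put $A=\ti{\bar a}$ and $C=\ti{\bar c}$. If $A\thind_C C$, then $\tp(A/C)$ has a $G_C$-invariant global extension.
\end{prop}

\begin{proof}
Let $E$ be rich over $C$. By Theorem \ref{t-overlap}, $\tp(A/C)$ has an extension $p$ to $E$ such that $\xi=\sqrt p$ satisfies $\ip{g\xi,\xi}>0$ for all $g\in\Aut(E/C)$. We have no uniform lower bound for these numbers, so we cannot simply average over the group.
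\medskip

\emph{Step 1: A measure invariant over a countable set.} For countable $D\in[C,E]$, let $Q_D$ be the projection onto the vectors fixed by $\Aut(E/D)$. The norm $\|Q_D\xi\|$ increases with $D$, so it attains its supremum at some $D$. Fix this $D$ and put $\xi_0=Q_D\xi$. Then $Q_{D'}\xi=\xi_0$ for all countable $D'\in[D,E]$. By (H1), $\xi_0=\sqrt{\lambda_0}$ for a measure $\lambda_0$ over $E$. We claim that
\begin{equation} \label{e-positive}
\ip{g\xi_0,\xi_0}>0\quad\text{for all }g\in\Aut(E/C).
\end{equation}

Suppose $\ip{g\xi_0,\xi_0}=0$. The vector $g\xi_0$ is fixed by $\Aut(E/gD)$, so $\ip{g\xi_0,\xi}=\ip{g\xi_0,Q_{D\cup gD}\xi}=0$. Starting with $D_0=D$ and $g_0=g$, we build increasing countable sets $D_n\subseteq E$ and automorphisms $g_n$ of $E$ such that $g_{n+1}$ agrees with $g_n$ on $D_n$.

Given $g_n$ and $D_n$, we have $g_n\xi_0=g\xi_0$, and $\xi_0$ is in the closed convex hull of $\Aut(E/D_n)\xi$. So there is $h\in\Aut(E/D_n)$ with $\ip{g_nh\xi,\xi}<2^{-n}$. Put $g_{n+1}=g_nh$. By (H2), the inequality $\ip{\xi,g_{n+1}^{-1}\xi}<2^{-n}$ is witnessed by a finite partition. Add its parameters to $D_n$ to get $D_{n+1}$.

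By homogeneity, some $g_\infty\in\Aut(E/C)$ agrees with $g_n$ on $D_n$ for all $n$. The measures $g_\infty^{-1}p$ and $g_n^{-1}p$ agree on formulas over $D_n$. Hence $\ip{\xi,g_\infty^{-1}\xi}=0$, a contradiction. This proves (\ref{e-positive}).
\medskip

\emph{Step 2: Extension to $\cu K$.} Define $\lambda_1(\varphi(x,\bar b))=\lambda_0(\varphi(x,\bar b'))$, where $\bar b'$ is any tuple in $E$ with $\bar b'\equiv_D\bar b$. This is a well defined $G_D$-invariant measure over $\cu K$. Put $\xi_1=\sqrt{\lambda_1}$, in the Hilbert space of square roots of measures over $\cu K$. We check that $\ip{g\xi_1,\xi_1}>0$ for all $g\in G_C$.

Multiplying $g$ on either side by an element of $G_D$ does not change this number. By the saturation of $E$ we may thus assume that $gD\subseteq E$, and then by its homogeneity that $gE=E$. Any finite partition can be moved into $E$ by an element of $G_{D\cup gD}$, and this group preserves both $\lambda_1$ and $g\lambda_1$. So (H2) and (\ref{e-positive}) give $\ip{g\xi_1,\xi_1}=\ip{g\xi_0,\xi_0}>0$.
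\medskip

\emph{Step 3: An invariant type.} By Lemma \ref{l-orth}, applied with both sets equal to $D$, there is $g\in G_C$ with
$$\|P_C\xi_1\|^2=\ip{g\xi_1,\xi_1}>0.$$
So $P_C\xi_1=\sqrt\lambda$ for a nonzero $G_C$-invariant measure $\lambda$ over $\cu K$.

Consider these two properties of a measure: it gives each formula $\theta(\bar b)$ without $x$ a value at most $\mu\ev{\theta(\bar b)}$, and it vanishes on $\varphi(x,C)$ whenever $\cu M\models\neg\varphi(\bar a,\bar c)$. They hold for $p$ and are preserved by conjugation over $C$. They pass to $\lambda_0$ by (H1), to $\lambda_1$ by definition, and to $\lambda$ by (H1) again.

By the first property, $\ev{\theta(\bar b)}\mapsto\lambda(\theta(\bar b))$ is a well defined $G_C$-invariant measure on $\cu E$ that is dominated by $\mu$. Since $\sigma(C)$ is trivial, events of equal probability are conjugate over $C$. So this measure is $r\mu$, where $r>0$ is the total mass of $\lambda$. Thus $\lambda/r$ is a $G_C$-invariant global type. By the second property, it extends $\tp(A/C)$.
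\end{proof}

\begin{thm} \label{t-amenable}
The following are equivalent.
\begin{itemize}
\item[(a)] $T$ is measurably amenable.
\item[(b)] In $T^R$, $A\ind[i]_C C$ for all $A$ and $C$.
\item[(c)] $T^R$ has a strict semi-independence relation.
\item[(d)] In $T^R$, $A\thind_C C$ for all $A$ and $C$.
\end{itemize}
When they hold, $\ind[i]$ is the weakest strict semi-independence relation for $T^R$.
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): Finitely many instances of nonsplitting over $C$ involve finitely many pairs $\bar e_j\equiv_C\bar e'_j$, $1\le j\le n$. Let $\bar d_0$ be the concatenation of the $\bar e_j$, and let $\bar d_j$ be its image under an element of $G_C$ that sends $\bar e_j$ to $\bar e'_j$. By compactness, it is enough to find, for tuples $\bar a$ in $A$ and $\bar c$ in $C$, some $\bar a'\equiv_{\bar c}\bar a$ such that all $\bar a'\bar d_j$ have the same type over $\bar c$.

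Let $\alpha$, $\nu$, and $\gamma$ be the laws of $\bar a\bar c$, $\bar d_0\dots\bar d_n\bar c$, and $\bar c$. They are Borel measures on type spaces of $T$, which are compact and metrizable. Disintegrate $\nu=\int\nu_r\,d\gamma(r)$. By uniqueness of disintegration, for $\gamma$-almost all $r(\bar z)$ the measure $\nu_r$ has the same marginal on each $\bar y_j\bar z$.

By (a), for $\alpha$-almost every type $p(\bar x,\bar z)$, with restriction $r(\bar z)$, there is a probability measure $\lambda_p$ that extends $p$ and $\nu_r$ and has the same marginal on each $\bar x\bar y_j\bar z$. These conditions on the pair $(p,\lambda_p)$ are Borel. By the Jankov--von Neumann selection theorem [Kec, 18.1], we may take $p\mapsto\lambda_p$ to be $\alpha$-measurable. Then $\int\lambda_p\,d\alpha(p)$ extends $\alpha$ and $\nu$ and has the same marginal on each $\bar x\bar y_j\bar z$. By Result \ref{f-rand} (1) and saturation, it is the law of $\bar a'\bar d_0\dots\bar d_n\bar c$ for some $\bar a'$, as required.

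(b) $\Rightarrow$ (c): By extension, $\ind[i]$ has full existence, so it is a strict semi-independence relation. It is the weakest one by Theorem \ref{t-dichotomy}.

(c) $\Rightarrow$ (d): Use full existence and Lemma \ref{l-icl} (5).

(d) $\Rightarrow$ (a): Let $p=\tp(\bar a/\bar c)$ and $\nu$ be as in Definition \ref{d-amenable}. Put $C=\ti{\bar c}$, and let $q$ be the global type given by Proposition \ref{p-exist}. Take $\bar d_0,\dots,\bar d_n$ in $\cu K$ whose joint law with $C$ is given by $\nu$. They all have the same type over $C$. So the measure $\varphi(\bar x,\bar y_0,\dots,\bar y_n,\bar c)\mapsto q(\varphi(\bar x,\bar d_0,\dots,\bar d_n,C))$ has the required properties.
\end{proof}

\begin{result}[{[HP, Section 4]}] \label{f-nip}
Suppose $T$ has NIP. A type over a set $C$ does not fork over $C$ if and only if it extends to a global Keisler measure $\mathfrak m$ that is invariant over $C$. For such a measure and each $\varphi$, the function $\tp(\bar b/C)\mapsto\mathfrak m(\varphi(\bar x,\bar b))$ is Borel.
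\end{result}

\begin{cor} \label{c-nip}
An NIP theory is measurably amenable if and only if no type over a finite set forks over that set.
\end{cor}

\begin{proof}
The condition is necessary by Result \ref{f-nip} and the remark after Definition \ref{d-amenable}. Conversely, given $p$ and $\nu$, take $\mathfrak m$ as in Result \ref{f-nip}. Let $\lambda(\varphi)$ be the integral of $\tp(\bar b/\bar c)\mapsto\mathfrak m(\varphi(\bar x,\bar b,\bar c))$ with respect to $\nu$. The marginal of $\lambda$ on $\bar x\bar y_j$ depends only on the marginal of $\nu$ on $\bar y_j$.
\end{proof}

\section{The Range of the Axioms}

\subsection{Main Theorem}

\begin{thm} \label{t-main}
Let $T$ be any complete first order theory in a countable signature whose models have at least two elements.
\begin{enumerate}
\item $T^R$ has a relation that satisfies all the axioms for a strict independence relation except perhaps base monotonicity, and that is symmetric, is countably based, and has small local character.
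\item $T^R$ has a pointwise anti-reflexive independence relation if and only if $T$ is real rosy. In that case $\pwind$ is the weakest one, and it is countably based and has small local character.
\item $T^R$ has a strict semi-independence relation if and only if $T$ is measurably amenable, if and only if $A\thind_C C$ always holds in $T^R$. In that case $\ind[i]$ is the weakest one.
\item Every independence relation for $T^R$ satisfies $a\ind_C a$ for all $a\in\acl^\omega(C)$, with the single exception of $\ind[d]$ when $T$ is stable. In particular, $T^R$ has at most one strict independence relation.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{t-hilbert}, part (2) is Theorems \ref{t-pointwise} and \ref{t-converse}, and part (3) is Theorem \ref{t-amenable}. Part (4) follows from Theorem \ref{t-unique}, Result \ref{f-rand} (4), and the fact that $\ind[d]$ is a strict independence relation in a stable continuous theory [BBHU, Section 14].
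\end{proof}

\begin{cor}
If $T$ is o-minimal, then in $T^R$ the relation $\pwind$ is the weakest pointwise anti-reflexive independence relation, and $\ind[i]$ is the weakest strict semi-independence relation.
\end{cor}

\begin{proof}
O-minimal theories are real rosy and have NIP, and in them no type forks over its domain (see [HP]). Apply Corollary \ref{c-nip}.
\end{proof}

The hypotheses of [AGK2] do not imply the conditions in (3). The theory of a dense circular order has NIP and satisfies $\acl(A)=A$, but $x=x$ forks over $\emptyset$. So in its randomization some type thorn forks over its own domain.

\subsection{Some Questions}

Theorem \ref{t-main} does not classify the independence relations that are not strict.

\begin{question}
Suppose $T$ is $\aleph_0$-categorical. Is every independence relation for $T^R$ that is not strict the pointwise version of an independence relation for $T$?
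\end{question}

\begin{question}
For which $T$ does $T^R$ have a symmetric strict semi-independence relation?
\end{question}

\section*{Review of independence relations}

\noindent\begin{tabular}{ll}
$\ind[a]$, $\ind[M]$, $\thind$, $\ind[d]$ & algebraic, M-, thorn, and dividing independence (Section 2.1)\\[2pt]
$\ind[i]$ & extendibility to an invariant global type (Section 2.1)\\[2pt]
$\ind[h]$ & orthogonality of spaces of fixed vectors (Section 3.2)\\[2pt]
$\pwind$ & pointwise thorn independence (Section 5)\\[2pt]
$\ind[\tho\wedge]$ & $\pwind$, with $\sigma(AC)$ and $\sigma(BC)$ independent given $\sigma(C)$
\end{tabular}

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[Ad1] Hans Adler. Explanation of Independence. Ph.D. thesis, Freiburg, 2005. arXiv:math/0511616.

[Ad2] Hans Adler. A Geometric Introduction to Forking and Thorn-forking. J. Math. Logic 9 (2009), 1--20.

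[Ad3] Hans Adler. Thorn-forking as Local Forking. J. Math. Logic 9 (2009), 21--38.

[AGK1] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Definable Closure in Randomizations. Ann. Pure Appl. Logic 166 (2015), 325--341.

[AGK2] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Independence in Randomizations. J. Math. Logic 19 (2019). Numbering as in arXiv:1610.09270.

[Be] Ita\"i Ben Yaacov. On Theories of Random Variables. Israel J. Math. 194 (2013), 957--1012.

[BBHU] Ita\"i Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model Theory for Metric Structures. London Math. Soc. Lecture Note Series 350 (2008), 315--427.

[BK] Ita\"i Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Math. 1 (2009), 197--223.

[CO] Juan Felipe Carmona and Alf Onshuus. Definably Amenable Groups in Continuous Logic. arXiv:2201.09971.

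[ChH] Alexis Chevalier and Ehud Hrushovski. Piecewise Interpretable Hilbert Spaces. Preprint, 2021.

[CH] Gabriel Conant and James Hanson. Separation for Isometric Group Actions and Hyperimaginary Independence. arXiv:2110.07763.

[EG] Clifton Ealy and Isaac Goldbring. Thorn-forking in Continuous Logic. J. Symbolic Logic 77 (2012), 63--93.

[Ga] Kyle Gannon. A Note on Transfer Maps and the Morley Product in NIP Theories. arXiv:2402.04202.

[Ha] James Hanson. Bounded Ultraimaginary Independence and its Total Morley Sequences. Model Theory 3 (2024).

[HKP] Ehud Hrushovski, Krzysztof Krupi\'nski, and Anand Pillay. On First Order Amenability. arXiv:2004.08306.

[HP] Ehud Hrushovski and Anand Pillay. On NIP and Invariant Measures. J. Eur. Math. Soc. 13 (2011), 1005--1061.

[Ka] Shizuo Kakutani. On Equivalence of Infinite Product Measures. Ann. of Math. 49 (1948), 214--224.

[Kec] Alexander Kechris. Classical Descriptive Set Theory. Springer, 1995.

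[Ke] H. Jerome Keisler. Randomizing a Model. Adv. Math. 143 (1999), 124--158.

\endgroup

\end{document}
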